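\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title[Bogomolov-Sommese vanishing in characteristic greater than thirteen]{Bogomolov-Sommese vanishing for surface pairs in characteristic greater than thirteen}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Fp}{\overline{\mathbb{F}}_p}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\vol}{vol}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
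\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We prove the Bogomolov-Sommese vanishing theorem for every log canonical projective surface pair $(X,B)$ in characteristic $p>13$ such that $K_X+\lfloor B\rfloor$ is not big. In each characteristic $p\leq 13$, the theorem fails on a K3 surface with rational double points. The vanishing follows from an inequality that needs no assumption on the Iitaka dimension: if the sheaf of logarithmic one-forms contains $\sO_X(D)$ with $D$ big, then $K_X+\lfloor B\rfloor-(1-13/p)D$ is pseudo-effective.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
On a complex log canonical (lc) projective pair, a rank one subsheaf of the sheaf of logarithmic $i$-forms has Iitaka dimension at most $i$. This is the Bogomolov-Sommese vanishing theorem (\cite{Bog}, \cite{GKKP}, \cite{Gra}). In every positive characteristic it fails for some surface pairs of log general type, even on rational surfaces (\cite{Lan}; see \cite[Section 6]{Kaw}). Kawakami proved that in large characteristic all two-dimensional counterexamples are of log general type.

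\begin{thm}[{\cite[Theorem 1.2]{Kaw}}]\label{thm:Kaw}
There is an integer $p_0$ such that, for every lc projective surface pair $(X,B)$ over an algebraically closed field of characteristic $p>p_0$ with $\kappa(X,K_X+\lfloor B\rfloor)\neq 2$, and every $\Z$-divisor $D$ with $\kappa(X,D)>i$, one has
\begin{equation}\label{eq:BS}
H^0\bigl(X,(\Omega_X^{[i]}(\log\lfloor B\rfloor)\otimes\sO_X(-D))^{**}\bigr)=0.
\end{equation}
The optimal value of $p_0$ is $5$ when $\kappa(X,K_X+\lfloor B\rfloor)=-\infty$, and it is $3$ when $\kappa(X,K_X+\lfloor B\rfloor)=1$.
\end{thm}

In Iitaka dimension zero, the constant in \cite{Kaw} is the largest Gorenstein index of a klt Calabi-Yau surface, and it is not made explicit there. Bernasconi, Witaszek and Xu \cite[Proposition 3.1]{BWX} have shown that this index is prime to $p$ if $p>37$, so that the argument of \cite{Kaw} works with $p_0=37$. For globally $F$-split pairs, the vanishing is known in every characteristic \cite[Theorem C]{KT}. The argument of \cite{Kaw} lifts a log resolution of the canonical cover to the Witt vectors, and such a lifting need not exist when $p\leq 19$ (\cite[Example 6.3]{Kaw}).

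We determine exactly the characteristics in which the vanishing holds.

\begin{thm}\label{thm:main}
Let $k$ be an algebraically closed field of characteristic $p>0$.
\begin{enumerate}
\item[\textup{(1)}] If $p>13$, then \eqref{eq:BS} holds for every lc projective surface pair $(X,B)$ over $k$ with $\kappa(X,K_X+\lfloor B\rfloor)\neq2$ and every $\Z$-divisor $D$ with $\kappa(X,D)>i$.
\item[\textup{(2)}] If $p\leq13$, then there are a K3 surface $X$ over $k$ with rational double points and an ample $\Z$-divisor $D$ such that $\sO_X(D)\subset\Omega_X^{[1]}$.
\end{enumerate}
In particular, the optimal constant in Theorem \ref{thm:Kaw} is $p_0=13$.
\end{thm}

Part (1) is a special case of the next theorem, which also applies to pairs of log general type.

\begin{thm}\label{thm:ineq}
Let $(X,B)$ be an lc projective surface pair over an algebraically closed field of characteristic $p\geq13$. Let $D$ be a big $\Z$-divisor with an injection $\sO_X(D)\hookrightarrow\Omega_X^{[1]}(\log\lfloor B\rfloor)$. Then
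\[
K_X+\lfloor B\rfloor-\Bigl(1-\frac{13}{p}\Bigr)D
\]
is pseudo-effective.
\end{thm}

For $p>13$ it follows that $\vol(D)\leq\bigl(\frac{p}{p-13}\bigr)^2\vol(K_X+\lfloor B\rfloor)$. By Theorem \ref{thm:main} (2), the statement becomes false if the numerator $13$ is replaced by a smaller number. For an individual prime $p\geq17$ we do not determine the best numerator, but we show that it is at least $7$ (Example \ref{eg:seven}).

Our proof does not lift $X$. The subsheaf $\sO_X(D)$ defines a foliation, and the essential case is that in which this foliation is $p$-closed. The quotient $Y$ then carries a foliation whose log canonical divisor $L$ pulls back to $D$, and Theorem \ref{thm:ineq} becomes the pseudo-effectivity of $K_Y+B_Y+12L$ (Theorem \ref{thm:fol}). If this fails, a minimal model program leads to a surface of Picard rank one. We show that it is a klt del Pezzo surface, and we rule it out by the Riemann-Roch formula together with the results of \cite{ABL}, \cite{Lac} and \cite{KeM}.

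Adjoint divisors of this kind and their singularities were studied over the complex numbers by Spicer and Svaldi \cite{SS}; see also \cite{Xu}. Their relation to inseparable quotients appears in \cite{Hir}. The closest result to Theorem \ref{thm:fol} is \cite[Theorem A]{PET}, which is also based on the Riemann-Roch formula. It shows that $K_Y+12K_{\sG}$ is pseudo-effective for a complex foliation $\sG$ of general type with canonical singularities. We cannot deduce our statement from it, since we have no lifting of the foliation. Moreover, two difficulties are particular to characteristic $p$. First, the minimal model program is not guaranteed to keep $Y$ lc. We deal with this in Section \ref{sec:fol} by using adjunction on $X$ and on $Y$ simultaneously. Second, the Camacho-Sad formula holds only modulo $p$, which allows additional singularities. These are treated in Section \ref{sec:dP}.

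\begin{notation}
All varieties are defined over an algebraically closed field of characteristic $p>0$. Our terminology for pairs and their singularities is that of \cite{Kol}. On a normal surface, pullbacks and intersection numbers are taken in the sense of Mumford, and a $\Q$-divisor is \emph{pseudo-effective} if its pullback to a resolution is. We also write:
\begin{itemize}
\item $\Omega_X^{[i]}(\log B)$ for the sheaf of reflexive $i$-forms with logarithmic poles along a reduced divisor $B$;
\item $a(E)$ for the log discrepancy of a prime divisor $E$ over a pair;
\item $\ord_E(\Gamma)$ for the coefficient of $E$ in the pullback of a $\Q$-divisor $\Gamma$;
\item $\chi(A)$ and $h^0(A)$ for $\chi(\sO(A))$ and $\dim H^0(\sO(A))$.
\end{itemize}
Prime divisors \emph{over} a surface include the curves on it. The \emph{determinant} of a set of curves is the absolute value of the determinant of its intersection matrix; the empty set has determinant one.
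\end{notation}

\section{Preliminaries}\label{sec:pre}
In Sections \ref{sec:pre}--\ref{sec:dP} the base field is $\Fp$. Every normal projective surface is then $\Q$-factorial, and every negative definite set of curves on it can be contracted to a normal projective surface (\cite[Theorem 2.9]{Art}, \cite[Section 4]{Tan14}). In particular, each exceptional prime divisor $E$ over a normal projective surface $Y$ has an \emph{extraction}, that is, a birational morphism $Y'\to Y$ from a normal projective surface whose only exceptional curve is $E$.

\subsection{Klt surface singularities}\label{ss:klt}
The facts recalled here can be found in \cite[Section 3.3]{Kol} and \cite{Lip}. Let $x$ be a singular point of a klt surface $Y$. It is a rational singularity. The exceptional divisor of its minimal resolution is an snc union of smooth rational curves. The dual graph is either a chain, or a star with three branches whose determinants are $(2,2,r)$, $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$.

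Let $\Delta_x$ be the determinant of the exceptional divisor. Let $g_x$ be the order of the local fundamental group of the complex quotient singularity with the same weighted dual graph. For a chain we have $g_x=\Delta_x$. For a star, $g_x$ is divisible by $4$, by $\Delta_x$, and by the determinant of each branch.

We write $\sim_x$ for linear equivalence on the henselization at $x$. The class group of the henselization has order $\Delta_x$. A divisor on the resolution that has degree zero on all exceptional curves pushes forward to the trivial class.

Let $Z\neq0$ be the image of a disjoint union of curve germs on the minimal resolution, each transversal to the exceptional divisor at a smooth point. If $(Y,Z)$ is lc, then one of the following holds.
\begin{itemize}
\item The graph is a chain and $Z$ has two branches, one at each end. Then $K_Y+Z\sim_x0$.
\item The graph is a chain and $Z$ has one branch, at an end. Then $Z$ generates the class group. We call $Z$ a \emph{cyclic germ}.
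\item $Z$ has one branch. It meets one end of a chain, and the rest of the graph consists of two $(-2)$-curves attached to the other end. Then $2(K_Y+Z)\sim_x0$. We call $Z$ a \emph{dihedral germ}.
\end{itemize}
Cyclic and dihedral germs are smooth. The coefficient of their different at $x$ is $1-1/\Delta_x$ and $1$, respectively.

\begin{lem}\label{lem:plt}
Let $B$ be a reduced divisor on a normal projective surface $Y$, and let $f\colon W\to Y$ be a birational morphism from a normal projective surface. Let $y$ be a point on the strict transform of a component $E$ of $B$. Suppose that $(W,f_*^{-1}B+\Exc(f))$ is log smooth at $y$ and has a second component $E_y$ through $y$. If $a(E_y)>0$, then $a(E_y)=1/r$ for a positive integer $r$ such that $rA$ is Cartier at $f(y)$ for every $\Z$-divisor $A$.
\end{lem}
\begin{proof}
The different of $(Y,B)$ on the normalization of $E$ has coefficient $1-a(E_y)<1$ at $y$. We apply inversion of adjunction \cite[Theorem 5.1]{Tan18} to the corresponding branch of $E$ in the completion at $f(y)$. It shows that $(Y,B)$ is plt there. Hence either $Y$ and $B$ are smooth at $f(y)$ and $r=1$, or $B$ is a cyclic germ and $r=\Delta_{f(y)}$.
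\end{proof}

\subsection{The Riemann-Roch formula}
Let $Y$ be a klt projective surface with minimal resolution $f\colon W\to Y$, and let $A$ be a $\Z$-divisor on $Y$. The Riemann-Roch formula for $\lfloor f^*A\rfloor$ gives
\begin{equation}\label{eq:RR}
\chi(A)=\chi(\sO_Y)+\tfrac12A\cdot(A-K_Y)+\sum_xc_x(A).
\end{equation}
Here $c_x(A)=\frac12P_x\cdot(P_x+K_W)+\dim(R^1f_*\sO_W(\lfloor f^*A\rfloor))_x$, where $P_x$ is the part of $f^*A-\lfloor f^*A\rfloor$ over $x$. This number depends only on the henselization at $x$ and on the class of $A$ there, and $c_x(0)=0$. To compute it, we may therefore pass to an \'etale neighborhood, compactify, and resolve all singular points other than $x$. Serre duality on such a surface gives
\begin{equation}\label{eq:dual}
c_x(A)=c_x(K_Y-A).
\end{equation}

\begin{lem}\label{lem:mu}
Let $C$ be a cyclic or dihedral germ at $x$, and let $\beta$ be the coefficient of its different. Let $\mu(A)$ be the minimum of the local intersection numbers $(A'\cdot C)_x$ over all effective $A'\sim_xA$ that do not contain $C$.
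\begin{enumerate}
\item[\textup{(1)}] $\mu(A)\geq0$, with equality if and only if $A\sim_x0$. Moreover, $\mu(A_1)+\mu(A_2)-\mu(A_1+A_2)\in\Z_{\geq0}$.
\item[\textup{(2)}] $c_x(A)-c_x(A-C)=\beta/2-\mu(A)$. In particular, $c_x(-C)=c_x(K_Y+C)=-\beta/2$.
\item[\textup{(3)}] $\mu(A)+\mu(K_Y+C-A)=\beta$. In particular, $\mu(A)\leq\beta$.
\end{enumerate}
\end{lem}
\begin{proof}
Assertion (1) is immediate from the definition. For (2), we may assume that $x$ is the only singular point of $Y$ and that $C$ is a smooth projective curve. Then $\sO_Y(A)/\sO_Y(A-C)$ is an invertible sheaf on $C$ of degree $A\cdot C-\mu(A)$, and $\deg K_C=(K_Y+C)\cdot C-\beta$. Thus
\[
\chi(A)-\chi(A-C)=A\cdot C-\tfrac12(K_Y+C)\cdot C+\beta/2-\mu(A).
\]
Comparing this with \eqref{eq:RR}, we get (2). For (3), apply (2) to $A$ and to $K_Y+C-A$, add the results, and use \eqref{eq:dual}.
\end{proof}

\subsection{Del Pezzo surfaces}
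\begin{thm}\label{thm:dP}
Let $Y$ be a klt projective surface of Picard rank one such that $-K_Y$ is ample, and suppose that $p>5$. Then $Y$ is rational and the following hold.
\begin{enumerate}
\item[\textup{(1)}] If $A$ is a $\Z$-divisor and $A-K_Y$ is ample, then $H^i(Y,\sO_Y(A))=0$ for $i>0$.
\item[\textup{(2)}] $\sum_x(1-1/g_x)\leq3$, where $x$ runs over the singular points.
\end{enumerate}
\end{thm}
\begin{proof}
Assertion (1) is \cite[Theorem 1.1]{ABL}, and rationality follows by Castelnuovo's criterion. By \cite[Theorem 1.4]{Lac}, the minimal resolution of $Y$ lifts to characteristic zero together with its exceptional curves. Contracting the lifted curves, we obtain a complex klt del Pezzo surface of Picard rank one with the same weighted dual graphs. For that surface, (2) is the orbifold Bogomolov inequality of Keel and McKernan \cite[9.2]{KeM}.
\end{proof}

\section{Foliated surface pairs}\label{sec:fol}
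In this section, we study the singularities of adjoint divisors of $p$-closed foliations. The main tool is Proposition \ref{prop:adj}.

\subsection{Discrepancies and quotients}
\begin{defn}
A \emph{foliated pair} $(Y,B,\sG)$ consists of a normal projective surface $Y$, a reduced divisor $B$, and a saturated rank one subsheaf $\sG\subset T_Y$ that is closed under $p$-th powers. We define $\Z$-divisors $N$ and $L$ by
\[
\sO_Y(N)=\{\omega\in\Omega_Y^{[1]}(\log B)\mid\omega(\sG)=0\},\qquad L=K_Y+B-N.
\]
The sheaf $\sG$ induces a foliation on every surface birational to $Y$. A prime divisor over $Y$ is \emph{invariant} if this foliation is tangent to it at its general point.
\end{defn}

Thus $L$ is the sum of the canonical divisor of $\sG$ and the non-invariant components of $B$. Suppose that $(Y,B)$ is log smooth and that $E$ is a component of $B$. The residue sequence is
\begin{equation}\label{eq:res}
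0\to\Omega_E(\log(B-E)|_E)\to\Omega_Y(\log B)|_E\to\sO_E\to0.
\end{equation}
The induced map $\sO_Y(N)|_E\to\sO_E$ is non-zero if $E$ is invariant. Otherwise it is zero, and $\sO_Y(N)|_E$ injects into the first term.

A \emph{model} of $(Y,B,\sG)$ is a foliated pair $(W,B_W,\sG)$ with a birational morphism $f\colon W\to Y$ such that $B_W\geq f_*^{-1}B+\Exc(f)$. Choosing the divisors compatibly, we write
\[
L_W=f^*L+\sum_{E\subset B_W}d(E)E,\qquad N_W=f^*N+\sum_{E\subset B_W}n(E)E.
\]
This defines rational numbers $d(E)$ and $n(E)$ for every prime divisor $E$ over $Y$, independently of the model, and $d(E)+n(E)=a(E)$. For a component of $B$ we have $(d,n)=(0,0)$. For any other curve on $Y$, we have $(d,n)=(0,1)$ if it is invariant and $(d,n)=(1,0)$ if it is not.

\begin{defn}[cf.~\cite{SS}]
Let $s\in\Q_{>0}$ and let $\Theta$ be an effective $\Q$-divisor. We call $(Y,B,\sG;\Theta)$ \emph{$s$-lc} if
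\[
sd(E)+n(E)-\ord_E(\Theta)\geq0
\]
for every prime divisor $E$ over $Y$. A divisor for which equality holds is an \emph{$s$-lc place}. We omit $\Theta$ when it is zero.
\end{defn}

These numbers play the role of log discrepancies for the divisor
\[
M=sL+N+\Theta=K_Y+B+(s-1)L+\Theta.
\]
Suppose that $g$ contracts a curve $C$ with $M\cdot C\leq0$. Then $M=g^*g_*M+\epsilon C$ with $\epsilon\geq0$, and the numbers increase by $\epsilon\ord_E(C)$ when we pass to the image. Hence \emph{such a contraction preserves the $s$-lc property}.

Next, let $(X,B_X,\sF)$ be a foliated pair. The quotient $\pi\colon X\to Y=X/\sF$ is a purely inseparable morphism of degree $p$ onto a normal projective surface. The Frobenius morphism factors as $X\to Y\to X^{(p)}$, and the second arrow is the quotient by a foliation $\sG$ (\cite{RS}, \cite{Eke}). We call $(Y,B,\sG)$, with $B=\pi(B_X)$, the \emph{quotient pair}. Since the base field is perfect, every foliated pair is a quotient pair. Prime divisors over $X$ correspond bijectively to those over $Y$, and we denote them by the same letters.

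\begin{lem}\label{lem:quot}
In this situation, $\pi^*L\sim N_X$ and $\pi^*N\sim pL_X$. A prime divisor $E$ is $\sF$-invariant if and only if it is not $\sG$-invariant, and
\[
n_X(E)=e\,d(E),\qquad p\,d_X(E)=e\,n(E),
\]
where $e\in\{1,p\}$ is the ramification index along $E$. In particular, $(Y,B,\sG)$ is $s$-lc if and only if $(X,B_X,\sF)$ is $(p/s)$-lc, and the places correspond.
\end{lem}
\begin{proof}
At a general point of a curve $E\subset X$, choose formal coordinates $u,t$ such that $\sF=\langle\partial_u\rangle$, with $E=\{t=0\}$ if $E$ is invariant and $E=\{u=0\}$ otherwise. Then $u^p,t$ are coordinates on $Y$ and $\sG=\langle\partial_t\rangle$. This proves the assertion on invariance. It also shows that, in codimension one, the map $\pi^*\Omega_Y^{[1]}(\log B)\to\Omega_X^{[1]}(\log B_X)$ has kernel $\pi^*\sO_Y(N)$ and image $\sO_X(N_X)$. Hence $\pi^*L\sim N_X$. The same argument for $Y\to X^{(p)}$ gives $\pi^*N\sim pL_X$. Both isomorphisms are determined at the generic point, so they are compatible with passing to models. The formulas follow.
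\end{proof}

\subsection{Good models}
We call a foliated pair $(W,B_W,\sG)$ \emph{good} if $(W,B_W)$ is log smooth and $\sO_W(N_W)$ is a subbundle of $\Omega_W(\log B_W)$. The next two lemmas are variants of results in \cite{RS} and \cite{Gir}. We prove them in the form that we need.

\begin{lem}\label{lem:eigen}
Let $v$ be a local generator of $\sG$ that vanishes at a smooth point. If one eigenvalue of its linear part is non-zero, then so is the other.
\end{lem}
\begin{proof}
Write $v^p=hv$. By assumption $h$ is a unit, and $[v,v^p]=0$ gives $v(h)=0$. After multiplying $v$ by a $(p-1)$-st root of $h^{-1}$ in the completion, we have $v^p=v$. We can then choose coordinates that are eigenvectors of $v$, so that $v=\lambda u\partial_u+\lambda't\partial_t$. Since $\sG$ is saturated, $\lambda\lambda'\neq0$.
\end{proof}

\begin{lem}\label{lem:good}
Let $(W,B_W,\sG)$ be a foliated pair such that $(W,B_W)$ is log smooth. Whenever we blow up a point, we add the exceptional curve to the boundary.
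\begin{enumerate}
\item[\textup{(1)}] We have $n_W\geq0$. If the pair is good, then also $d_W\geq0$.
\item[\textup{(2)}] The pair becomes good after finitely many blow-ups, and it then stays good under further blow-ups.
\item[\textup{(3)}] Suppose that the pair is good and that $E\subset B_W$ is invariant. After finitely many blow-ups, $N_W\cdot E=0$, and at each node of $B_W$ on $E$ there are coordinates $u,t$ with $B_W=\{ut=0\}$, $E=\{u=0\}$ and $\sG=\langle\partial_t\rangle$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $g\colon W'\to W$ be a log smooth model. Logarithmic forms pull back to logarithmic forms, so $N_{W'}\geq g^*N_W$. If $W$ is good, then $\Omega_W(\log B_W)\to\sO_W(L_W)$ is surjective. Pullback therefore induces a map $g^*\sO_W(L_W)\to\sO_{W'}(L_{W'})$, and $L_{W'}\geq g^*L_W$.

(2) The zero scheme of $\sO_W(N_W)\to\Omega_W(\log B_W)$ has length
\[
\ell=c_2(\Omega_W(\log B_W))-L_W\cdot N_W,
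\]
and the first term is the Euler characteristic of $W\setminus B_W$. Blow up a point $y$ that lies on $b$ components of $B_W$, and let $(d,n)$ be the numbers attached to the exceptional curve. Then $d+n=2-b$. The length changes by $dn-1$ if $b=0$, and by $dn$ otherwise. If $W$ is good, this change is not positive by (1), so the blow-up is good.

Now let $y$ be a point of the zero scheme. If $b=0$, then $n\geq2$, and if $b=2$, then $n\geq1$. In both cases $\ell$ drops. Suppose that $b=1$ and $B_W=\{u=0\}$. A generator of $\sO_W(N_W)$ has the form $\omega=\alpha\,du/u+\beta\,dt$ with $\alpha,\beta\in\m_y$ coprime. If $\partial_t\alpha(y)\neq0$, then $\beta u\partial_u-\alpha\partial_t$ generates $\sG$ and contradicts Lemma \ref{lem:eigen}. Hence $\alpha\equiv cu\pmod{\m_y^2}$ for a constant $c$. If $c=0$, then $n\geq2$ and $\ell$ drops. If $c\neq0$, then $n=1$ and $\ell$ is unchanged. In the chart $u=u't$, the new generator
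\[
\frac{\omega}{t}=\frac{\alpha}{t}\frac{du'}{u'}+\Bigl(\frac{\alpha}{t}+\beta\Bigr)\frac{dt}{t}
\]
then vanishes at the node $u'=t=0$, so one more blow-up lowers $\ell$. We conclude by induction on $\ell$.

(3) After blowing up, we may assume that every singular point of $\sG$ on $E$ is a node of $B_W$. At a node, the logarithmic vector fields in $\sG$ are generated by $v=\alpha u\partial_u+\beta t\partial_t$, where $\alpha$ or $\beta$ is a unit. Since $E=\{u=0\}$ is invariant, $u$ does not divide $\beta$. If $\beta$ were not a unit, then $v$ would generate $\sG$ and contradict Lemma \ref{lem:eigen}. So we may take $\beta=1$. Then $v(t)=t$, hence $v^p=v$ and $\alpha(0)\in\mathbb{F}_p$.

Blowing up the node replaces $\alpha$ by $\alpha-1$ at the new node on $E$. We can therefore arrange that $\alpha(0)=0$. Replacing $u$ by its unit multiple $u-v^{p-1}(u)$, we get $v=t\partial_t$. Now the residue $\sO_W(N_W)|_E\to\sO_E$ vanishes nowhere, so $N_W\cdot E=0$.
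\end{proof}

Let $W$ be a good model of $(Y,B,\sG)$ whose boundary $\sum E_i$ contains the support of the pullback of $\Theta$. For every $E$ we have $d(E)=d_W(E)+\sum_id(E_i)\ord_E(E_i)$, and similarly for $n$. By Lemma \ref{lem:good} (1), \emph{the $s$-lc condition needs to be checked only on the finitely many $E_i$}.

\subsection{Adjunction}
For a prime divisor $E$ over a foliated pair, we set
\[
\sigma(E)=\begin{cases}6&\text{if $E$ is invariant,}\\2&\text{otherwise.}\end{cases}
\]

\begin{prop}\label{prop:adj}
Suppose that $p\geq13$. Let $(Y,B,\sG)$ be $s$-lc, and let $E$ be a component of $B$ with $L\cdot E>0$ and $(sL+N)\cdot E\leq0$. Then $s\leq\sigma(E)$.
\end{prop}
\begin{proof}
We may assume that $s>2$. Take a good model $f\colon W\to Y$ with $B_W=f_*^{-1}B+\Exc(f)$. If $E$ is invariant, we choose it as in Lemma \ref{lem:good} (3). Let $\widetilde E$ be the strict transform of $E$, let $g$ be its genus, and let $\Sigma$ be the set of nodes of $B_W$ on it. For $y\in\Sigma$, let $E_y$ be the other component through $y$, and put $d_y=d(E_y)$ and $n_y=n(E_y)$. By Lemma \ref{lem:plt},
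\begin{equation}\label{eq:int}
d_y+n_y>0\ \Longrightarrow\ d_y+n_y=\tfrac1r\ \text{ and }\ d_y,n_y\in\tfrac1r\Z\ \text{ for some }r\in\Z_{>0}.
\end{equation}
Whatever the sign of $d_y+n_y$, it follows that
\begin{equation}\label{eq:neg}
d_y<0\ \Longrightarrow\ 2d_y+n_y\leq0.
\end{equation}
As $sd_y+n_y\geq0$ and $s>2$, we conclude that $d_y\geq0$ for all $y$.

Suppose that $E$ is not invariant. Since $W$ is good, $\sO_W(N_W)|_{\widetilde E}$ is the first term of \eqref{eq:res}, and so $L_W\cdot\widetilde E=0$. Then $L\cdot E=-\sum d_y\leq0$, a contradiction. Hence $E$ is invariant, and $N_W\cdot\widetilde E=0$ gives
\[
L\cdot E=2g-2+|\Sigma|-\sum_yd_y,\qquad N\cdot E=-\sum_yn_y.
\]

Write $(Y,B,\sG)$ as the quotient pair of $(X,B_X,\sF)$. The model of $X$ that corresponds to $W$ has coordinates $u^{1/p},t$ at $y$, so it is log smooth there. Thus \eqref{eq:neg} also holds for $X$. By Lemma \ref{lem:quot}, it says that $n_y<0$ implies $d_y\leq-2n_y/p$. In that case
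\[
6d_y+n_y\leq(1-12/p)n_y\leq0.
\]
Together with \eqref{eq:int}, this shows that each $y\in\Sigma$ satisfies one of the following:
\[
\text{(i) }(d_y,n_y)=(1/r_y,0),\qquad\text{(ii) }(d_y,n_y)=(0,1/r_y),\qquad\text{(iii) }6d_y+n_y\leq0.
\]
Let $m$ be the number of points of kind (ii), and put
\[
\delta=2g-2+|\Sigma|-\sum_{\text{(i)}}\frac1{r_y}=m-2+q+\sum_{\text{(i)}}\Bigl(1-\frac1{r_y}\Bigr),
\]
where $q\in\Z_{\geq0}$. Then $\delta\geq L\cdot E>0$ and $(6L+N)\cdot E\geq6\delta-m$. A positive number of this form is at least $1/6$ if $m=1$, at least $1/2$ if $m=2$, and at least $m-2$ if $m\geq3$. In all cases $6\delta\geq m$. Hence $(6L+N)\cdot E\geq0$, and $s\leq6$.
\end{proof}

The next lemma is an analog of \cite[Lemma 2.19]{SS}.

\begin{lem}\label{lem:local}
Suppose that $p\geq13$ and that $(Y,B,\sG)$ is $s$-lc.
\begin{enumerate}
\item[\textup{(1)}] If $E$ is an $s$-lc place with $d(E)<0$, then $s\leq\sigma(E)$.
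\item[\textup{(2)}] If $s>6$, then $d\geq0$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The divisor $E$ is exceptional. Let $f\colon Y'\to Y$ be its extraction, with boundary $f_*^{-1}B+E$. Then $sL'+N'=f^*(sL+N)$, so $Y'$ is $s$-lc and $(sL'+N')\cdot E=0$. Since $L'\cdot E=d(E)E^2>0$, Proposition \ref{prop:adj} applies.

(2) Otherwise $d(E_i)<0$ for some boundary component of a good model. Hence there is a largest $s'\geq s$ for which the pair is $s'$-lc, and there is an $s'$-lc place with $d<0$. This contradicts (1).
\end{proof}

\begin{lem}\label{lem:ray}
Let $(Y,B,\sG)$ be a foliated pair with $\rho(Y)\geq2$ and $L$ big. Let $s>1$, let $\Theta\geq0$, and let $R$ be an extremal ray of $\overline{NE}(Y)$ with $(sL+N+\Theta)\cdot R\leq0$. Suppose that $R$ is not spanned by a curve of negative self-intersection. Then $s\leq3$. If moreover $B\cdot R>0$, then $s\leq2$.
\end{lem}
\begin{proof}
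By the Zariski decomposition, $R$ is spanned by a nef class. Hence $L\cdot R>0$ and $(B+\Theta)\cdot R\geq0$, so $K_Y\cdot R<0$. By the cone and contraction theorems for $\Q$-factorial surfaces \cite[Section 3]{Tan14}, the ray $R$ is spanned by a general fiber $F\cong\PP^1$ of a morphism to a curve. Since $F$ lies in the smooth locus, $L\cdot F$ and $B\cdot F$ are integers. Thus $0\geq-2+B\cdot F+(s-1)$.
\end{proof}

The following argument is modeled on the hunt of Keel and McKernan \cite{KeM}.

\begin{prop}\label{prop:place}
Suppose that $p\geq13$. Let $(Y,B,\sG)$ be a foliated pair such that $\rho(Y)=1$, $L$ is ample, and $d\geq0$. Suppose that $(Y,B,\sG;\Theta)$ is $s$-lc and that $-(sL+N+\Theta)$ is nef. Then $s\leq\sigma(E)$ for every $s$-lc place $E$.
\end{prop}
\begin{proof}
We may assume that $s>2$. Let $f\colon Y'\to Y$ be the extraction of $E$ if $E$ is exceptional, and the identity otherwise. Let $B'$ be the union of $f_*^{-1}B$ and $E$, and put $\Theta'=f^*\Theta-\ord_E(\Theta)E$. Then
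\[
sL'+N'+\Theta'=f^*(sL+N+\Theta).
\]
Hence $(Y',B',\sG;\Theta')$ is $s$-lc. The divisor $L'=f^*L+d(E)E$ is big. If $f$ is the identity, we conclude by Proposition \ref{prop:adj}.

Otherwise $\rho(Y')=2$. Let $R$ be the extremal ray not spanned by $E$. Then $E\cdot R>0$. If $R$ were not spanned by a curve of negative self-intersection, it would be nef, and so $B'\cdot R>0$, contrary to Lemma \ref{lem:ray}. Thus we can contract $R$ by a birational morphism $Y'\to Y''$, which does not contract $E$. The pair $(Y'',B'',\sG)$ is $s$-lc and has Picard rank one. Moreover, $L''$ is ample and $-(sL''+N'')$ is nef. Proposition \ref{prop:adj} applies to the image of $E$.
\end{proof}

\section{Foliated pairs of Picard rank one}\label{sec:dP}
This section is devoted to the following proposition.

\begin{prop}\label{prop:rankone}
Suppose that $p>13$. Let $(Y,B,\sG)$ be a $13$-lc foliated pair with $\rho(Y)=1$ and $L$ ample. Then $13L+N$ is nef.
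\end{prop}

\emph{Throughout the section, we assume that $(Y,B,\sG)$ is a counterexample.} Thus $p\geq17$, and
\[
N\equiv-sL\quad\text{for a rational number }s>13.
\]

\subsection{The singularities}
\begin{lem}\label{lem:dP}
The following hold.
\begin{enumerate}
\item[\textup{(1)}] $d\geq0$ and $n\geq0$.
\item[\textup{(2)}] $B=0$, the surface $Y$ is klt, and $-K_Y\equiv(s-1)L$.
\item[\textup{(3)}] If $\Gamma\equiv L$ is an effective $\Q$-divisor, then $6d(E)+n(E)\geq(s-6)\ord_E(\Gamma)$ for every $E$.
\item[\textup{(4)}] $\chi(\sO_Y)=1$, $\chi(L)=h^0(L)=0$, and $\chi(-mL)=0$ for $1\leq m\leq12$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Lemma \ref{lem:local} (2) gives $d\geq0$. Suppose that $n$ takes a negative value. Then there is a smallest $s_1\in(0,13]$ for which the pair is $s_1$-lc, and there is an $s_1$-lc place $E$ with $n(E)<0$. Proposition \ref{prop:place} gives $s_1\leq\sigma(E)$.

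Write the pair as the quotient pair of $(X,B_X,\sF)$. By Lemma \ref{lem:quot}, the latter is $(p/s_1)$-lc, and $E$ is a place with $d_X(E)<0$. Invariance is reversed on $X$, so Lemma \ref{lem:local} (1) gives $p/s_1\leq12/\sigma(E)$. Multiplying the two inequalities, we get $p\leq12$, a contradiction.

(2) By Proposition \ref{prop:place}, there is no $13$-lc place. Together with (1), this shows that $a(E)=d(E)+n(E)>0$ for every $E$.

(3) Let $t\in[0,s-6]$ be the largest number such that $(Y,0,\sG;t\Gamma)$ is $(s-t)$-lc. If $t<s-6$, then there is an $(s-t)$-lc place. Since $(s-t)L+N+t\Gamma\equiv0$, this contradicts Proposition \ref{prop:place}.

(4) A component of a member of $|L|$ would give $6\geq s-6$ by (3). Hence $h^0(L)=0$. The remaining assertions follow from Theorem \ref{thm:dP} (1), because $s-1>12$.
\end{proof}

In the next lemma, types $0$, $1$ and $2$ are familiar from the complex case (cf.~\cite{Bru}, \cite{HL}). Types $3$ and $4$ are the additional possibilities in characteristic $p$.

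\begin{lem}\label{lem:types}
Every singular point $x$ of $Y$ has one of the following types.
\begin{description}
\item[Type 0] $L\sim_x0$.
\item[Type 1] $L\sim_x-C$ for a cyclic germ $C$.
\item[Type 2] $L\sim_xK_Y+C$ for a dihedral germ $C$, and some curve $E$ over $x$ on the minimal resolution has $d(E)=0$.
\item[Type 3] $L\sim_x-C$ for a dihedral germ $C$, and $p\mid g_x$.
\item[Type 4] $L\sim_xK_Y$ and $p\mid\Delta_x$.
\end{description}
\end{lem}
\begin{proof}
Let $W$ be the minimal resolution, with the exceptional divisor as its boundary. Let $E_i$ be the curves over $x$, let $v_i$ be the valency of $E_i$ in the dual graph, and put $z_i=-N_W\cdot E_i$. Then $L_W\cdot E_i=v_i-2+z_i$. By \eqref{eq:res}, we have $z_i\geq0$ if $E_i$ is invariant and $z_i\geq2-v_i$ otherwise. So either all $z_i$ are non-negative, or the graph is a star, its center $E_0$ is non-invariant, $z_0=-1$, and all other $z_i$ are non-negative.

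\textbf{Step 1.} Let $T$ be the whole exceptional divisor over $x$, or a branch of a star with non-invariant center. We show that if $z_i=0$ for all $E_i\subset T$, then $p$ divides the determinant of $T$.

The sheaf $\sO_W(N_W)|_T$ is trivial. Let $\rho_j$ be the residue along $E_j$ of a generator. It is a constant for $E_j\subset T$, and it is zero for a non-invariant curve adjacent to $T$. For $E_i\subset T$, consider the sequence
\[
0\to\Omega_{E_i}\to\Omega_W(\log B_W)|_{E_i}\to\sO_{E_i}\oplus\bigoplus_{j\neq i}\sO_{E_i\cap E_j}\to0.
\]
Its connecting map to $H^1(E_i,\Omega_{E_i})$ gives the Camacho-Sad relation $\sum_j\rho_j(E_j\cdot E_i)=0$ in the base field. Now $T$ contains a curve with $v_i\leq1$. This curve is invariant because $z_i=0$, so $\rho_i\neq0$. Therefore the intersection matrix of $T$ is singular modulo $p$.

\textbf{Step 2.} Suppose that all $z_i$ are non-negative. For each $i$, choose $z_i$ general curve germs transversal to $E_i$, and let $Z$ be the image of their union. Then $N\sim_x-Z$ and $\ord_{E_i}(Z)=n(E_i)$. Hence $L\sim_xK_Y+Z$, and the log discrepancy of $E_i$ with respect to $(Y,Z)$ is $d(E_i)\geq0$. Thus $(Y,Z)$ is lc, and we use the list in Subsection \ref{ss:klt}.

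If $Z=0$, then $x$ has type $4$ by Step 1. If $Z$ has two branches, then $x$ has type $0$. If $Z$ is cyclic, then $x$ has type $1$, with $C$ a germ at the opposite end of the chain. If $Z$ is dihedral, then $x$ has type $2$, with $E$ the curve that meets the strict transform of $Z$.

\textbf{Step 3.} Suppose that $z_0=-1$. Let $T_1,T_2,T_3$ be the branches and $r_1,r_2,r_3$ their determinants. For $E_i\subset T_b$, let $u_i$ be the determinant of the part of $T_b$ that lies beyond $E_i$, as seen from $E_0$. Thus $u_i=1$ for the end curve and $u_i\geq2$ otherwise. The divisor $P=E_0+\sum_b\sum_{E_i\subset T_b}(u_i/r_b)E_i$ is orthogonal to the branches. Putting $m_b=\sum_{E_i\subset T_b}u_iz_i$, we obtain
\[
\sum_{b=1}^3\frac{m_b-1}{r_b}=L_W\cdot P=d(E_0)P^2\leq0.
\]
If all $m_b$ are positive, then they are all equal to one. In this case $L_W\cdot E_i=0$ for every $i$, and $x$ has type $0$.

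Otherwise, say $m_3=0$. Step 1 gives $p\mid r_3$, so $r_1=r_2=2$. Step 1 also gives $m_1,m_2\geq1$, and the inequality then forces $m_1=m_2=1$. So $L_W$ has degree $-1$ on the end curve of $T_3$ and degree zero on all other $E_i$. Hence $x$ has type $3$.
\end{proof}

We fix a type for each singular point. We put $\beta_x=1-1/g_x$ for type $1$, $\beta_x=1$ for types $2$ and $3$, and $\beta_x=0$ for types $0$ and $4$. By Lemma \ref{lem:mu} (2) and \eqref{eq:dual}, we have $c_x(L)=-\beta_x/2$ in all cases. The equation $\chi(L)=0$ therefore reads
\begin{equation}\label{eq:beta}
sL^2=\sum_x\beta_x-2.
\end{equation}

\subsection{Proof of Proposition \ref{prop:rankone}}
The number $13$ comes from the following elementary lemma.

\begin{lem}\label{lem:comb}
Let $\varphi_j\colon\Z_{>0}\to\Z$ be finitely many functions, and let $\theta_j\in(0,1)$. Suppose that
\[
\varphi_j(1)=0,\qquad\varphi_j(m+m')\geq\varphi_j(m)+\varphi_j(m'),\qquad m\theta_j-1\leq\varphi_j(m)\leq m\theta_j
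\]
for all $j,m,m'$. Then $\sum_j\varphi_j(m)\neq2m-1$ for some $m$ with $2\leq m\leq12$.
\end{lem}
\begin{proof}
Suppose that equality holds for all these $m$. Each $\varphi_j$ is non-decreasing, and $0\leq\varphi_j(m)\leq m-1$. Exactly three of the functions have $\varphi_j(2)=1$. We number them $1,2,3$ and write $\Phi=(\varphi_1,\varphi_2,\varphi_3)$. Since $\sum\varphi_j(3)=5$, we may assume that $\varphi_1(3)=1$.

We have $\varphi_j(6)\geq2\varphi_j(3)$ for all $j$, and the inequality is strict if $\varphi_j(2)=\varphi_j(3)=1$. As $\sum\varphi_j(6)=2\cdot5+1$, it is strict only for $j=1$. Therefore
\[
\Phi(2)=(1,1,1),\qquad\Phi(3)=(1,2,2),\qquad\Phi(6)=(3,4,4),
\]
and the remaining functions vanish for $m\leq6$. Since $2\leq\varphi_1(4)\leq\varphi_1(6)-\varphi_1(2)=2$, we may assume that $\Phi(4)=(2,2,3)$. It follows that $\theta_2\leq3/4$ and $\theta_3\leq5/6$, so $\varphi_2(5)\leq3$ and $\varphi_3(7)\leq5$. As $\Phi(5)\geq(2,3,3)$, there are two cases.

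If $\Phi(5)=(3,3,3)$, then $\Phi(12)\geq(7,8,9)$, and the sum exceeds $23$.

If $\Phi(5)=(2,3,4)$, then $\Phi(7)\geq(3,4,5)$. Since $\sum\varphi_j(7)=13$, one of the following holds.
\begin{itemize}
\item $\varphi_1(7)=4$. Then $\Phi(9)\geq(5,6,7)$, and the sum exceeds $17$.
\item $\varphi_2(7)=5$. Then $\Phi(10)\geq(5,7,8)$, and the sum exceeds $19$.
\item $\varphi_j(7)=1$ for some $j>3$. Then $\varphi_j(8)\geq1$ and $\Phi(8)\geq(4,5,6)$, and the sum exceeds $15$.
\end{itemize}
Every case is contradictory.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rankone}]
\textbf{Step 1.} We show that $Y$ has a point of type $4$. Suppose that it has none. To each point $x$ of type $1$, $2$ or $3$ we attach one or two pairs $(\theta,\varphi)$ as in Lemma \ref{lem:comb}, in such a way that
\begin{equation}\label{eq:diff}
c_x(-mL)-c_x((1-m)L)=\frac{\beta_x}2-\sum_{(\theta,\varphi)}(m\theta-\varphi(m)).
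\end{equation}

At a point of type $2$, the number $c_x(mL)$ is $0$ for even $m$ and $-1/2$ for odd $m$. We take two copies of $\theta=1/2$, $\varphi(m)=\lfloor m/2\rfloor$. At a point of type $1$ or $3$ with $\mu(C)<1$, we take $\theta=\mu(C)$ and $\varphi(m)=m\theta-\mu(mC)$. This pair has the required properties by Lemma \ref{lem:mu}. There remains a point of type $3$ with $\mu(C)=1$. Here Lemma \ref{lem:mu} (3) gives $K_Y\sim_x0$, so $L\sim_xK_Y+C$, and we make the same choice as for type $2$.

Let $(\theta_j,\varphi_j)$ be all these pairs. By \eqref{eq:RR}, \eqref{eq:beta} and \eqref{eq:diff},
\[
\chi(-mL)-\chi((1-m)L)=1+m\Bigl(L^2-\sum_j\theta_j\Bigr)+\sum_j\varphi_j(m).
\]
By Lemma \ref{lem:dP} (4), the left side is $-1$ for $m=1$ and $0$ for $2\leq m\leq12$. Thus $L^2-\sum\theta_j=-2$, and $\sum\varphi_j(m)=2m-1$ for $2\leq m\leq12$. This contradicts Lemma \ref{lem:comb}.

\textbf{Step 2.} Let $x_4$ be a point of type $4$, so that $g_{x_4}\geq p\geq17$. We show that there are exactly three other singular points, and that all of them have type $1$.

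By Theorem \ref{thm:dP} (2), the sum of $1-1/g_x$ over the other singular points is at most $2+1/17$. By \eqref{eq:beta}, the sum of their $\beta_x$ exceeds $2$. If there were four or more of them, there would be exactly four, each with $g_x=2$ and hence $\beta_x\leq1/2$. This is impossible. So there are exactly three, say $x_1,x_2,x_3$. Each has type $1$, $2$ or $3$, and at most one has $g_{x_i}=2$. From $\sum_{i\leq3}1/g_{x_i}\geq16/17$ we get $g_{x_i}\leq9$. Thus type $3$ does not occur.

Let $2\leq j\leq6$. Then $h^0(jL)=\chi(jL)-\chi((1-j)L)$. By \eqref{eq:RR} and \eqref{eq:beta},
\begin{equation}\label{eq:h0}
h^0(jL)=1-2j+\sum_x\gamma_x(j),
\end{equation}
where $\gamma_x(j)=\frac{2j-1}2\beta_x+c_x(jL)-c_x((1-j)L)$. We have $\gamma_{x_4}(j)=0$ by \eqref{eq:dual}. At a point of type $2$, we have $\gamma_x(6)=6$. At a point of type $1$, Lemma \ref{lem:mu} shows that $\mu(iC)+\mu(-iC)$ is $0$ if $g_x\mid i$ and $1$ otherwise. Hence
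\[
\gamma_x(j)=\sum_{|i|<j}\mu(iC)=j-1-\Bigl\lfloor\frac{j-1}{g_x}\Bigr\rfloor.
\]

Suppose that some $x_i$ has type $2$. Then $h^0(6L)\geq-11+6+4+3=2$, and $6L$ is Cartier at $x_i$. So some $\Gamma\in|6L|$ passes through $x_i$, and $\ord_E(\Gamma)\geq1$ for the curve $E$ in the definition of type $2$. We have $d(E)=0$, and $n(E)=a(E)\leq1$ because $E$ lies on the minimal resolution. Lemma \ref{lem:dP} (3) now gives $1\geq(s-6)/6$, a contradiction.

\textbf{Step 3.} We determine the numerical invariants of $Y$. Put $r_i=g_{x_i}$ for $i\leq3$, with $r_1\leq r_2\leq r_3$. By \eqref{eq:beta} and Theorem \ref{thm:dP} (2),
\[
0<sL^2=1-\frac1{r_1}-\frac1{r_2}-\frac1{r_3}\leq\frac1{g_{x_4}}\leq\frac1{17}.
\]
Hence $(r_1,r_2,r_3)$ is $(2,3,7)$, $(2,3,8)$, $(2,3,9)$ or $(2,4,5)$. Correspondingly, $sL^2=1/h$ with $h=42$, $24$, $18$ or $20$. In each case $h$ is the least common multiple of the $r_i$. Since $g_{x_4}\leq h<4p$, the graph of $x_4$ is a chain. Moreover, either $\Delta_{x_4}=p$, or $\Delta_{x_4}=2p$ and $h=42$.

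As $N\sim_{x_4}0$, the divisor $hN$ is Cartier, so $s=hN^2$ is an integer. The divisor $hpL$ is Cartier as well, so $p/s=hpL^2$ is an integer. Therefore $s=p$.

The Picard lattice of the minimal resolution is unimodular. Computing the discriminant of the sublattice spanned by $L_W$ and the exceptional curves, we find
\[
|\Cl(Y)/\Z L|^2=r_1r_2r_3\Delta_{x_4}L^2=\frac{r_1r_2r_3}{h}\cdot\frac{\Delta_{x_4}}{p}.
\]
In the four cases, the right side equals $\Delta_{x_4}/p$, $2$, $3$ and $2$. Since it is a square, we conclude that
\[
(r_1,r_2,r_3,\Delta_{x_4})=(2,3,7,p),\qquad\Cl(Y)=\Z L,\qquad L^2=\frac1{42p}.
\]

\textbf{Step 4.} We exclude this last case. By \eqref{eq:h0} and Lemma \ref{lem:dP} (4), we have $h^0(jL)=0$ for $1\leq j\leq5$ and $h^0(6L)=1$. So the member $\Gamma$ of $|6L|$ is a prime divisor. Theorem \ref{thm:dP} (1) gives $H^1(Y,\sO_Y)=H^2(Y,\sO_Y(-\Gamma))=0$. Hence $H^1(\Gamma,\sO_\Gamma)=0$, and $\Gamma\cong\PP^1$. Since $L\cdot\Gamma=1/(7p)$, the curve $\Gamma$ passes through $x_3$ and $x_4$.

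Let $x\in\Gamma$ be a singular point of $Y$. Since $\Gamma$ is smooth, its strict transform $\widetilde\Gamma$ has intersection number one with the fundamental cycle over $x$. So it meets a single curve $E$ of the chain, and does so transversally. Let $u_x$ and $v_x$ be the determinants of the parts of the chain on the two sides of $E$. Then $a(E)=(u_x+v_x)/\Delta_x$ and $\ord_E(\Gamma)=u_xv_x/\Delta_x$. By adjunction,
\[
\sum_{x\in\Gamma}\Bigl(1-\frac1{\Delta_x}+\frac{(u_x-1)(v_x-1)}{\Delta_x}\Bigr)=2+(K_Y+\Gamma)\cdot\Gamma=\frac{13}7+\frac1p.
\]
The terms $1-1/\Delta_x$ for $x_3$ and $x_4$ already add up to $13/7-1/p$. The remainder is $2/p<1/7$, so it can come only from $x_4$. Thus $\Gamma$ avoids $x_1$ and $x_2$, and $(u_{x_4}-1)(v_{x_4}-1)=2$. In particular $u_{x_4}v_{x_4}=6$, and
\[
\frac6{7p}=\Gamma^2=\widetilde\Gamma^2+\frac{u_{x_3}v_{x_3}}7+\frac6p.
\]
This implies $p\mid36$, a contradiction.
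\end{proof}

\section{The Bogomolov-Sommese vanishing theorem}
In this section, we prove Theorem \ref{thm:ineq} and deduce Theorem \ref{thm:main} (1).

\begin{thm}\label{thm:fol}
Let $(Y,B,\sG)$ be a foliated pair over $\Fp$ with $p>13$. Suppose that $L$ is big and that $d\geq0$. Then $K_Y+B+12L=13L+N$ is pseudo-effective.
\end{thm}
\begin{proof}
Since $d\geq0$, the divisor $L_W$ is big on every model $W$. We may therefore replace $Y$ by a good model, which is $13$-lc by Lemma \ref{lem:good} (1).

Suppose that $13L+N$ is not pseudo-effective. If $\rho(Y)\geq2$, choose an extremal ray on which it is negative. By Lemma \ref{lem:ray}, this ray is spanned by a curve of negative self-intersection, which we contract. The new pair is $13$-lc, its divisor $L$ is big, and $13L+N$ is still not pseudo-effective. Repeating this step, we reach a pair of Picard rank one, which contradicts Proposition \ref{prop:rankone}.
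\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ineq}]
For $p=13$, the assertion is that $K_X+\lfloor B\rfloor$ is pseudo-effective. This follows from the case of Iitaka dimension $-\infty$ in Theorem \ref{thm:Kaw}. We assume from now on that $p>13$.

\textbf{Step 1.} We reduce to log smooth pairs over $\Fp$. Let $f\colon X'\to X$ be a log resolution of $(X,B)$, and put $B'=f_*^{-1}\lfloor B\rfloor+\Exc(f)$. The extension theorem \cite[Proposition 4.8]{Kaw}, which holds for lc surface pairs when $p>5$, states that
\[
f_*\bigl(\Omega_{X'}(\log B')\otimes\sO_{X'}(-\lceil f^*D\rceil)\bigr)=(\Omega_X^{[1]}(\log\lfloor B\rfloor)\otimes\sO_X(-D))^{**}.
\]
The divisor $\lceil f^*D\rceil$ is big, and pseudo-effectivity is preserved by $f_*$. So we may assume that $(X,B)$ is log smooth and that $B$ is reduced.

Suppose that $M=p(K_X+B)-(p-13)D$ is not pseudo-effective. Then $M\cdot H<0$ for some ample divisor $H$. Write $mD\sim H+G$ with $m>0$ and $G$ effective. We spread out all these data, together with the injection of $\sO_X(D)$, over a finitely generated $\Fp$-algebra, and we pass to a general closed fiber. Thus we may assume that the base field is $\Fp$. Saturating $\sO_X(D)$ adds an effective divisor to $D$, which preserves both the bigness of $D$ and the inequality $M\cdot H<0$. So we may also assume that $\sO_X(D)$ is saturated in $\Omega_X(\log B)$.

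\textbf{Step 2.} Let $\mathcal T\cong\sO_X(D-K_X-B)$ be the kernel of $T_X(-\log B)\to\sO_X(-D)$. The $p$-th power of a logarithmic vector field is logarithmic. Hence $v\mapsto v^p$ induces an $\sO_X$-linear map $\mathcal T^{\otimes p}\to\sO_X(-D)$. If this map is non-zero, then $p(K_X+B)-(p+1)D=M-14D$ is linearly equivalent to an effective divisor. This contradicts $M\cdot H<0$.

Therefore the saturation $\sF$ of $\mathcal T$ in $T_X$ is closed under $p$-th powers, and $(X,B,\sF)$ is a foliated pair with $N_X\sim D$. Let $\pi\colon X\to Y$ be its quotient. By Lemma \ref{lem:quot}, we have $\pi^*L\sim D$, so $L$ is big. By Lemma \ref{lem:good} (1), we have $n_X\geq0$, so $d\geq0$ on $Y$. Theorem \ref{thm:fol} now shows that
\[
\pi^*(13L+N)\sim13D+p(K_X+B-D)=M
\]
is pseudo-effective, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (1)]
For $i\geq2$ there is no divisor with $\kappa(X,D)>i$. For $i=0$, the inequality $\kappa(X,D)>0$ implies $h^0(-D)=0$. Let $i=1$. A non-zero section in \eqref{eq:BS} is an injection $\sO_X(D)\hookrightarrow\Omega_X^{[1]}(\log\lfloor B\rfloor)$ with $D$ big. Since $1-13/p>0$, Theorem \ref{thm:ineq} shows that $K_X+\lfloor B\rfloor$ is big, contrary to the assumption.
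\end{proof}

\section{Sharpness of Theorems \ref{thm:main} and \ref{thm:ineq}}
The first example proves Theorem \ref{thm:main} (2). Its surfaces are purely inseparable covers, chosen within the standard families of weighted K3 complete intersections (see \cite{IF}). For such covers in characteristics two and five, see \cite{DK} and \cite{PS}.

\begin{eg}\label{eg:K3}
Let $k$ be algebraically closed of characteristic $p\leq13$. Let $S$ be the affine space with coordinates $x,y,z$ if $p\neq11$, and the hypersurface $\{x^3+z^2+yt=0\}\subset\mathbb A^4$ if $p=11$. It is smooth outside the origin. Choose weights and a polynomial $f$ as follows.
\[
\begin{array}{c|c|c|c}
p&\text{weights on }S&e&f\\\hline
2&(1,1,1)&3&xyz(x^3+y^3+z^3)\\
3&(1,1,2)&2&xy(z^2+x^4+y^4)\\
5&(1,1,2)&1&x(z^2+y^4+x^3y)\\
7&(1,2,3)&1&x(z^2+y^3+x^4y)\\
11&(4,5,6,7)&1&xt+yz\\
13&(3,4,5)&1&x^3y+y^2z+z^2x
\end{array}
\]
Thus $\deg f=pe$. Let $w$ be a variable of weight $e$, and put
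\[
X=\operatorname{Proj}k[S][w]/(w^p-f).
\]

We first check that $f$ has only non-degenerate critical points on each slice of $S$ obtained by setting one coordinate equal to $1$. The weights are prime to $p$ and $p\mid\deg f$, so each $\mathbb G_m$-orbit may be tested on any slice that it meets.
\begin{itemize}
\item Let $p=2$. On $z=1$ the Hessian determinant is identically $1$. The other slices are symmetric.
\item Let $p=3$, $5$ or $7$. Then $f=xq$ with $q|_{x=0}$ square-free, so the critical points on $x=0$ are non-degenerate. On $x=1$, the function $f$ is $yz^2+y^5+y$, $z^2+y^4+y$ or $z^2+y^3+y$, respectively. Each of these has only non-degenerate critical points.
\item Let $p=11$. The Lagrange condition is $(t,z,y,x)=\lambda(3x^2,t,2z,y)$. Apart from the origin, its solutions form the orbit of $(x,y,z,t)=(2,2,1,1)$. On $t=1$ we have $f=x-x^3z-z^3$, whose Hessian determinant at $(x,z)=(2,1)$ is $-72\neq0$.
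\item Let $p=13$. At a critical point other than the origin, $xyz\neq0$ and $(x^3y:y^2z:z^2x)=(4:-2:1)$. On $z=1$, the Hessian determinant with respect to $x\partial_x$ and $y\partial_y$ at such a point is $-292x^2\neq0$.
\end{itemize}

Hence the corresponding slices of the cone over $X$ have only $A_{p-1}$-singularities. The surface $X$ is covered by their quotients by cyclic groups of order prime to $p$, which act freely outside finitely many points. So $X$ is klt. In each case, the sum of the degrees of the equations equals the sum of the weights, so $K_X\sim0$. Also $H^1(X,\sO_X)=0$, since $X$ is a weighted complete intersection. Therefore $X$ has only rational double points, and its minimal resolution is a K3 surface.

The derivation $\partial/\partial w$ preserves the equations and has degree $-e$. It defines an injection
\[
\sO_X(e)\hookrightarrow T_X\cong\Omega_X^{[1]},
\]
and $\sO_X(e)$ is the sheaf of an ample $\Z$-divisor. In particular, the vanishing \eqref{eq:BS} fails in characteristic $13$ on
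\[
\{w^{13}=x^3y+y^2z+z^2x\}\subset\PP(1,3,4,5).
\]
\end{eg}

The second example shows that, up to the value of the numerator, the error term in Theorem \ref{thm:ineq} is needed for every $p$.

\begin{eg}\label{eg:seven}
Let $p\geq7$, and let $Y=\PP(1,2,3)$ over $\Fp$, with coordinates $x,y,z$ and $H=\{x=0\}$. Put $q=z^2+y^3+x^4y$. Let $\sG$ be the foliation defined by
\[
x\,dq-6q\,dx=x^7d(q/x^6).
\]
It is $p$-closed because it annihilates an exact form. The form on the left has degree $7$ and only isolated zeros. So for $B=0$ we have $N\sim-7H$ and $L\sim H$.

At the two singular points of $Y$, the foliation is non-singular on the smooth covers of degrees $2$ and $3$. At the point $x=q=0$, it is generated by $x\partial_x+6q\partial_q$. Its remaining singular points are the two critical points of $z^2+y^3+y$, where it is formally generated by $u\partial_u-t\partial_t$. Hence $Y/\sG$ has only toric singularities.

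Write $(Y,0,\sG)$ as the quotient pair of $(X,0,\sF)$, with quotient map $\pi$. Then $X$ is klt, since $X^{(p)}=Y/\sG$. By Lemma \ref{lem:quot}, the ample divisor $D=\pi^*H$ satisfies $\sO_X(D)\subset\Omega_X^{[1]}$, and
\[
K_X=L_X+N_X\equiv\Bigl(1-\frac7p\Bigr)D.
\]
Thus, for no $p\geq13$ can the numerator $13$ in Theorem \ref{thm:ineq} be replaced by a number smaller than $7$.
\end{eg}

\end{document}
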